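\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Lang}{\mathcal L}
\newcommand{\eq}{=_E}
\newcommand{\fn}[1]{\mathit{#1}}
\newcommand{\val}{\mathrm{val}}

\title{$E$-Generalization Beyond Regular Congruence Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burghardt's grammar method computes a complete set of $E$-generalizations
of terms whose congruence classes are regular. This hypothesis fails as soon
as $E$ defines subtraction. We replace it by a weaker one that covers all
regular classes and also all classes of every finite theory with a Mal'cev
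term, such as groups, rings or exclusive-or with arbitrary further symbols
and equations. The result is a context-free tree grammar. For two terms and
a Mal'cev theory it is computed in linear time, even if the word problem is
undecidable. We show that regular grammars do not suffice and that the
hypothesis cannot be dropped. In fact, a locally finite theory, or a theory
without nested symbols, admits context-free complete sets in all of its
finite extensions if and only if it has a Mal'cev term.
\end{abstract}

\section{Introduction}

A learner that abstracts from examples has to recognize what they have in
common, even if they are written in different ways. For terms,
anti-unification \cite{Plo70,Rey70} extracts the shared syntactic structure,
and $E$-generalization does the same modulo an equational background theory
$E$. The solutions usually form an infinite set, so the task is to describe
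a complete set of them by finite means.

The most general method for this task that we know of is due to Heinz and
Burghardt \cite{Hei95,Bur05}. The main theorem of \cite[Sect.~3.1]{Bur05}
turns regular tree grammars for the congruence classes of two ground terms
into a regular grammar for a complete set of their $E$-generalizations.
Other work has accelerated the search for a smallest solution under given
substitutions \cite{Bur17}, constructed grammars for particular theories
\cite{CK20a,CK20b}, and determined generalization types \cite{Baa91,FU25}.
The survey \cite{CK23} names regularity as the limit of the grammar
approach. Burghardt observed that subtraction already exceeds this limit
and that automata with equality tests do not repair his method. He left
open whether any richer formalism can be used
\cite[Sects.~3.2, 3.3, 6]{Bur05}.

In this article, we show that inside-out context-free tree grammars can be
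used, and that subtraction is what makes them work.

\begin{figure}[ht]
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l@{\qquad}r@{\;}l}
x+0&=x & x*0&=0 & x-0&=x\\
x+s(y)&=s(x+y) & x*s(y)&=x*y+x & 0-s(y)&=0\\
&&&& s(x)-s(y)&=x-y
\end{array}
\]
\caption{Arithmetic with Truncated Subtraction}\label{fig:arith}
\end{figure}

To see the idea, consider the theory in Fig.~\ref{fig:arith} and the term
$(u+r)-l$. If $u$ and $l$ coincide, this term cancels to $r$. If $l$ and $r$
have the same value, it has the value of $u$. A grammar can therefore apply
a value-preserving rewrite step $l\to r$ to $u$ without checking that the
step is applicable. A correct guess performs the step, and a wrong guess
does no harm. Our results are as follows.
\begin{itemize}
\item We define \emph{Mal'cev-regular} congruence classes and compute a
complete set of generalizations for any $n$ terms with such classes
(Thm.~\ref{thm:main}). Completeness holds modulo one cancellation law. For
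regular classes this law is trivial and the language is regular, so we
recover Burghardt's complete set (Cor.~\ref{cor:reg}).
\item Every finite theory with a Mal'cev term is covered, with no further
assumption (Cor.~\ref{cor:malcev}). So is the theory in
Fig.~\ref{fig:arith} (Ex.~\ref{ex:arith}).
\item The corresponding statement for \emph{all} finite theories is false.
It fails in some finite extension of every theory that has a finite model
without a Mal'cev operation (Thm.~\ref{thm:converse}). This yields an exact
characterization for two large classes of theories (Cor.~\ref{cor:iff}).
\end{itemize}

The reduction to fixed \emph{universal substitutions} is Burghardt's. Our
construction of them adapts the proof that direct products of finitely
generated Mal'cev algebras of finite signature are finitely generated,
given by Mayr and Ru\v{s}kuc \cite[Thm.~2.2]{MR18}, who attribute the result
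to Geddes. Such products need not be finitely presented \cite{MR18}, which
is why we work with relation \emph{schemes}. For groups, it is folklore that
the normal closure of a finite set is the image of a context-free language;
Lem.~\ref{lem:guard} can be read as a tree version of that fact.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:gen} presents the
method and the theories it applies to. Section~\ref{sec:limits} shows in
which respects it cannot be improved, and Sect.~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

Signatures $\Sigma$ and equational theories $E$ are finite. Whenever we
speak of ground terms, $\Sigma$ is assumed to contain a constant. We write
$\T_V$ for the terms with variables in $V$ and $\T_\emptyset$ for the ground
terms, and we apply substitutions in postfix notation. A context $C$ is a
term with exactly one hole. Provable equality is written $\eq$, and $[t]_E$
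is the set of ground terms $E$-equal to $t$. An \emph{extension} of $E$ adds
finitely many symbols and equations. The size of a term is $\|t\|$, the
total size of the equations is $\|E\|$, and
$\|\Sigma\|=\sum_{f\in\Sigma}(1+\mathrm{arity}(f))$.

A term $t$ is an \emph{$E$-generalization} of the ground terms
$t_1,\dots,t_n$ if $t\sigma_i\eq t_i$ for some $\sigma_1,\dots,\sigma_n$.
The $\sigma_i$ can always be chosen ground. A set $H$ of $E$-generalizations
is \emph{complete modulo} a theory $F$ if, for every $E$-generalization $t$,
there are $\sigma$ and $r\in H$ with $t\sigma=_F r$. The notion in
\cite{Bur05} is the case $F=\emptyset$. The usual notion in equational
anti-unification \cite{CK23} is the case $F=E$.

A term $m(x,y,z)$, in which not all three variables need occur, is a
\emph{Mal'cev term} of $E$ if $m(x,x,z)\eq z$ and $m(x,y,y)\eq x$. An algebra
has a \emph{Mal'cev operation} if some term satisfies these two identities
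in it.

For regular tree languages we refer to \cite{CDG99}. A \emph{context-free
tree grammar} $\G$ has nonterminals with arities, a nullary start symbol
$S$, and rules $A(\xi_1,\dots,\xi_k)::=e$. Here $e$ is built from
nonterminals, terminals and the parameters $\xi_j$. The terminals are the
symbols of $\Sigma$ and finitely many variables. We always use the
\emph{inside-out} mode \cite{ES77}: a nonterminal may be rewritten only when
its arguments are free of nonterminals. The language $\Lang(\G)$ consists of
the terminal terms derivable from $S$. For nullary $N_1,\dots,N_d$, we write
\[
A(\vec\xi\,)::=e\quad\text{where }\eta_1\leftarrow N_1,\dots,
\eta_d\leftarrow N_d
\]
for the two rules $A(\vec\xi\,)::=A'(\vec\xi,N_1,\dots,N_d)$ and
$A'(\vec\xi,\vec\eta\,)::=e$, with $A'$ new. Thus each $\eta_j$ is guessed
once and may then be copied.

It is decidable whether $\Lang(\G)$ meets a given regular language. To see
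this, take a deterministic bottom-up automaton for that language, and
compute for each nonterminal, as a least fixed point, the relation between
the states of its arguments and the states of its results.

\section{$E$-Generalization}\label{sec:gen}

\subsection{The Core Method}

\begin{definition}[Witness]\label{def:witness}
Let $B$ be a finite model of $E$ in which every element is the value $|p|$
of some ground term $p$, and let $m(x,y,z)$ be a term. We call $(B,m)$ a
\emph{witness} for the ground term $t$ if, for all ground terms $p,q$ and
all ground contexts $C$,
\begin{itemize}
\item[(W1)] $m(p,p,q)\eq q$, and
\item[(W2)] if $|p|=|q|$, then $C[m(p,q,q)]\eq t \Leftrightarrow C[p]\eq t$.
\end{itemize}
The class $[t]_E$ is \emph{Mal'cev-regular} if $t$ has a witness.
\end{definition}

For $m=z$, this says that $B$ recognizes $[t]_E$. For a Mal'cev term $m$, it
holds with a one-element $B$. The two conditions resemble those on the
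difference term of commutator theory \cite[Ch.~5]{FM87}.

Throughout this subsection, let $(B,m)$ be a common witness for
$t_1,\dots,t_n$. Lemma~\ref{lem:common} will show that separate witnesses
suffice. Let $F$ consist of the single equation
\[
m(x,x,z)=z .
\]
By (W1), its ground instances follow from $E$, and hence it holds in $B$.

For ground terms, let $p\sim q$ mean that $|p|=|q|$ and that
$C[p]\eq t_i\Leftrightarrow C[q]\eq t_i$ for all $i$ and all ground contexts
$C$. This is a congruence on $\T_\emptyset$ that contains $\eq$. If
$|p|=|q|=b$, then $m(p,q,q)$ has the value $m(b,b,b)=b$. Therefore
\begin{equation}\label{eq:sim}
|p|=|q|\;\Rightarrow\; m(p,q,q)\sim p,
\qquad\text{and}\qquad
p\sim t_i\;\Rightarrow\; p\eq t_i .
\end{equation}

\begin{definition}[Interpolants]\label{def:interp}
Fix a constant $c$, and for each $b\in B$ a ground term $c_b$ of value $b$.
The set $V$ consists of the following variables, for $\beta\in B^n$,
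$1\le i\le n$, $b\in B$ and $f\in\Sigma$. The table also defines
substitutions $\tau_1,\dots,\tau_n$.
\[
\begin{array}{l|ll}
v_\beta & v_\beta\tau_j=c_{\beta_j}\text{ for all }j\\
v_{i,b} & v_{i,b}\tau_i=c_b, & v_{i,b}\tau_j=c\text{ for }j\ne i\\
v_{i,b,f} & v_{i,b,f}\tau_i=c_b, &
 v_{i,b,f}\tau_j=f(c,\dots,c)\text{ for }j\ne i
\end{array}
\]
For a ground term $p=f(p_1,\dots,p_k)$ of value $b$, where $k\ge0$, define
\begin{equation}\label{eq:transl}
p^{(i)}=m\bigl(f(p_1^{(i)},\dots,p_k^{(i)}),\,v_{i,b,f},\,v_{i,b}\bigr).
\end{equation}
For $\beta\in B^n$, let
\[
J_\beta(\xi_1,\dots,\xi_n)=
m\bigl(\xi_1,v_{1,\beta_1},\,m(\xi_2,v_{2,\beta_2},\dots
m(\xi_n,v_{n,\beta_n},v_\beta)\dots)\bigr).
\]
The \emph{interpolant} of ground terms $p_1,\dots,p_n$ is
$I(p_1,\dots,p_n)=J_\beta(p_1^{(1)},\dots,p_n^{(n)})$, where
$\beta=(|p_1|,\dots,|p_n|)$.
\end{definition}

\begin{lemma}[Interpolation]\label{lem:interp}
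For all ground terms $p,p_1,\dots,p_n$ and all $i$,
\begin{enumerate}
\item $p^{(i)}\tau_i\sim p$, and $p^{(i)}\tau_j\eq c$ for $j\ne i$;
\item $I(p_1,\dots,p_n)\tau_i\sim p_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We use induction on $p=f(p_1,\dots,p_k)$. Let $b=|p|$. By the induction
hypothesis and \eqref{eq:sim}, $p^{(i)}\tau_i\sim m(p,c_b,c_b)\sim p$. For
$j\ne i$, the induction hypothesis and (W1) give
$p^{(i)}\tau_j\eq m(f(c,\dots,c),f(c,\dots,c),c)\eq c$.

2. Under $\tau_i$, each layer $j\ne i$ of $J_\beta$ becomes $m(c,c,\cdot)$
modulo $E$, and disappears by (W1). What remains is
$m(p_i^{(i)}\tau_i,c_{\beta_i},c_{\beta_i})$, which is $\sim p_i$ by part~1
and \eqref{eq:sim}.
\end{proof}

\begin{lemma}[Universal Substitutions]\label{lem:univ}
Every $E$-generalization of $t_1,\dots,t_n$ has an instance in
\[
H_\tau=\{u\in\T_V\mid u\tau_i\eq t_i\text{ for }i=1,\dots,n\}.
\]
\end{lemma}
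\begin{proof}
Let $t\sigma_i\eq t_i$ with ground $\sigma_i$. For each variable $x$ of $t$,
put $x\sigma=I(x\sigma_1,\dots,x\sigma_n)$. By Lem.~\ref{lem:interp},
$t\sigma\tau_i\sim t\sigma_i\sim t_i$. Hence $t\sigma\in H_\tau$ by
\eqref{eq:sim}.
\end{proof}

It remains to generate $H_\tau$, which is in general not even decidable. We
first describe it as one class of a congruence that has a finite
description. The \emph{colour} of $u\in\T_V$ is
$(|u\tau_1|,\dots,|u\tau_n|)\in B^n$. Taking colours is a homomorphism, and
$F$-equal terms have the same colour. We write $u\mathrel\theta u'$ if
$u\tau_i\sim u'\tau_i$ for all $i$. This is a congruence on $\T_V$, and it
preserves colours too.

\begin{definition}[Schemes]\label{def:schemes}
A \emph{scheme} $l\approx r$ is a pair of terms over $\Sigma$, $V$ and
parameters. Each parameter has a sort $(i,b)$. An \emph{instance} of the
scheme is obtained by replacing each parameter of sort $(i,b)$ by some
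$p^{(i)}$ with $|p|=b$. We use the following finitely many schemes.
\begin{itemize}
\item[(S1)] $v\approx I(v\tau_1,\dots,v\tau_n)$ for each $v\in V$.
\item[(S2)] For each $k$-ary $f\in\Sigma$ and
$\beta^1,\dots,\beta^k\in B^n$, with $\beta=f(\beta^1,\dots,\beta^k)$:
\[
f\bigl(J_{\beta^1}(\xi_{11},\dots,\xi_{1n}),\dots,
J_{\beta^k}(\xi_{k1},\dots,\xi_{kn})\bigr)\approx J_\beta(e_1,\dots,e_n).
\]
Here $\xi_{ji}$ has sort $(i,\beta^j_i)$, and
$e_i=m(f(\xi_{1i},\dots,\xi_{ki}),v_{i,\beta_i,f},v_{i,\beta_i})$.
\item[(S3)] $l^{(i)}\approx r^{(i)}$ for each equation $l=r$ of $E$, each
$i$, and each assignment of values in $B$ to the variables of the equation.
The assignment gives every subterm a value, so \eqref{eq:transl} applies. A
variable of value $b$ is translated to a parameter of sort $(i,b)$.
\end{itemize}
From now on, $\approx$ also denotes the congruence on $\T_V$ generated by
all instances of these schemes.
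\end{definition}

The instances of (S2) are exactly the pairs
\begin{equation}\label{eq:S2}
f\bigl(I(p_{11},\dots,p_{1n}),\dots,I(p_{k1},\dots,p_{kn})\bigr)\approx
I\bigl(f(p_{11},\dots,p_{k1}),\dots,f(p_{1n},\dots,p_{kn})\bigr)
\end{equation}
with ground $p_{ji}$. The instances of (S3) are exactly the pairs
$(l\sigma)^{(i)}\approx(r\sigma)^{(i)}$ with ground $\sigma$.

\begin{lemma}[Presentation]\label{lem:pres}
Let $u,u'\in\T_V$.
\begin{enumerate}
\item If $u\approx u'$, then $u\mathrel\theta u'$.
\item If $u\in H_\tau$, then $u\approx I(t_1,\dots,t_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. It suffices to check the instances of the schemes, using
Lem.~\ref{lem:interp}. Under $\tau_i$, both sides of (S1) are
$\sim v\tau_i$, and both sides of \eqref{eq:S2} are
$\sim f(p_{1i},\dots,p_{ki})$. Both sides of
$(l\sigma)^{(i)}\approx(r\sigma)^{(i)}$ are $\sim l\sigma$ under $\tau_i$,
and $E$-equal to $c$ under every other $\tau_j$.

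2. Induction on $u$, using (S1) and \eqref{eq:S2}, gives
$u\approx I(u\tau_1,\dots,u\tau_n)$. Since $u\tau_i\eq t_i$, we have
$|u\tau_i|=|t_i|$, so both interpolants use the same $J_\beta$. It therefore
suffices to show that $p\eq q$ implies $p^{(i)}\approx q^{(i)}$ for ground
$p,q$. An equational proof of $p\eq q$ can be chosen ground, so we may
assume $p=C[l\sigma]$ and $q=C[r\sigma]$ for an equation $l=r$ of $E$. We
use induction on the depth of the hole. Depth $0$ is (S3). Otherwise $p$ and
$q$ have the same root symbol and the same value in $B$. Then
\eqref{eq:transl} uses the same variables for both, and the induction
hypothesis applies to the one argument in which they differ.
\end{proof}

By Lem.~\ref{lem:interp}, the colour of $p^{(i)}$ depends only on $i$ and
$|p|$. So both sides of all instances of a scheme have one and the same
colour, which we call the colour of the scheme.

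\begin{definition}[The Grammar]\label{def:grammar}
The grammar $\G$ has the rules below. In them,
$\beta=f(\beta^1,\dots,\beta^k)$ and $b=f(b_1,\dots,b_k)$ range over all
entries of the operation tables of $B^n$ and $B$. In (Z3), $l\approx r$
ranges over the schemes of colour $\beta$.
\[
\begin{array}{lr@{\;}l}
& M(\xi_1,\xi_2,\xi_3)&::=m(\xi_1,\xi_2,\xi_3)\\[2pt]
& N_\beta&::=f(N_{\beta^1},\dots,N_{\beta^k})\\[2pt]
& N_\gamma&::=v\qquad\text{for each $v\in V$, with $\gamma$ its colour}\\[2pt]
& U_{i,b}&::=M(f(U_{i,b_1},\dots,U_{i,b_k}),v_{i,b,f},v_{i,b})\\[2pt]
\text{(Z1)}& Z_\beta(\xi)&::=\xi\;\mid\;Z_\beta(Z_\beta(\xi))\\[2pt]
\text{(Z2)}& Z_\beta(\xi)&::=M\bigl(\xi,f(\eta_1,\dots,\eta_k),
 f(Z_{\beta^1}(\eta_1),\dots,Z_{\beta^k}(\eta_k))\bigr)
 \quad\text{where }\eta_j\leftarrow N_{\beta^j}\\[2pt]
\text{(Z3)}& Z_\beta(\xi)&::=M(\xi,l,r)\;\mid\;M(\xi,r,l)
 \quad\text{where $\eta\leftarrow U_{i,b}$ for each parameter $\eta$ of
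 sort $(i,b)$}\\[2pt]
& S&::=Z_{(|t_1|,\dots,|t_n|)}(I(t_1,\dots,t_n))
\end{array}
\]
In the schemes and in $I(t_1,\dots,t_n)$, every use of $m$ in the
definitions above is written as a call of $M$. This keeps the rules small.
\end{definition}

By induction, $N_\beta$ derives exactly the terms of colour $\beta$, and
$U_{i,b}$ derives exactly the terms $p^{(i)}$ with $|p|=b$. So (Z3) guesses
an arbitrary instance of its scheme.

\begin{lemma}[Unchecked Rewriting]\label{lem:guard}
Let $u\in\T_V$ have colour $\beta$.
\begin{enumerate}
\item If $Z_\beta(u)$ derives $u'\in\T_V$, then $u'\mathrel\theta u$.
\item If $u\approx u'$, then $Z_\beta(u)$ derives a term that is $F$-equal
to $u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We use induction on the length of the derivation. The case (Z1) follows
because $\theta$ is reflexive, transitive and preserves colours. In the
other two cases, $u'=m(u,w,w')$ for some $w$ of colour $\beta$ and some $w'$
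with $w\mathrel\theta w'$. The latter holds by the induction hypothesis for
(Z2), and by Lem.~\ref{lem:pres}.1 for (Z3). Using \eqref{eq:sim}, we get
\[
u'\tau_i\sim m(u\tau_i,w\tau_i,w\tau_i)\sim u\tau_i\qquad\text{for all }i.
\]

2. For terms $w,w'\in\T_V$ of the same colour $\gamma$, write
$w\rightsquigarrow w'$ if, for \emph{every} $\bar w\in\T_V$ with
$\bar w=_F w$, the term $Z_\gamma(\bar w)$ derives some $\bar w'=_F w'$.
This relation has three properties.
\begin{itemize}
\item It is reflexive and transitive, by (Z1).
\item It is compatible with each $f\in\Sigma$. Indeed, let
$w_j\rightsquigarrow w_j'$ for all $j$, and let
$\bar w=_F f(w_1,\dots,w_k)$. In (Z2), guess $\eta_j=w_j$, and derive some
$\bar w_j'=_F w_j'$ from the $j$-th inner call. The result is
\[
m\bigl(\bar w,f(w_1,\dots,w_k),f(\bar w_1',\dots,\bar w_k')\bigr)
=_F f(w_1',\dots,w_k').
\]
\item It contains each scheme instance $w\approx w'$ in both directions. If
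$\bar w=_F w$, then (Z3) derives $m(\bar w,w,w')=_F w'$, and the other
direction is symmetric.
\end{itemize}
Hence $\rightsquigarrow$ contains the congruence $\approx$.
\end{proof}

\begin{theorem}[$E$-Generalization for Mal'cev-Regular Classes]
\label{thm:main}
Given a theory $E$, ground terms $t_1,\dots,t_n$ and a common witness
$(B,m)$, we can compute a context-free tree grammar $\G$ such that
$\Lang(\G)$ is a set of $E$-generalizations of $t_1,\dots,t_n$ that is
complete modulo the single equation $m(x,x,z)=z$. More precisely,
\[
H_\tau=\{u\in\T_V\mid u=_F r\text{ for some }r\in\Lang(\G)\}.
\]
For fixed $\Sigma$, $E$ and $m$, the time is polynomial in $n$, $(\#B)^n$
and $\sum_i\|t_i\|$. If $\#B=1$, it is
\[
O\Bigl(\|m\|+\sum_i\|t_i\|+n\|E\|+n^2\|\Sigma\|\Bigr),
\]
with $\Sigma$, $E$ and $m$ as part of the input and symbols of unit size.
\end{theorem}
\begin{proof}
Let $t_0=I(t_1,\dots,t_n)$. If $r\in\Lang(\G)$, then $r\mathrel\theta t_0$ by
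Lem.~\ref{lem:guard}.1. So $r\tau_i\sim t_i$ by Lem.~\ref{lem:interp}, and
$r\in H_\tau$ by \eqref{eq:sim}. By (W1), $H_\tau$ is closed under $=_F$
within $\T_V$. Conversely, every $u\in H_\tau$ satisfies $t_0\approx u$ by
Lem.~\ref{lem:pres}.2, and is thus $F$-equal to a member of $\Lang(\G)$ by
Lem.~\ref{lem:guard}.2. This proves the displayed equality. Completeness
follows from Lem.~\ref{lem:univ}.

Building $\G$ requires evaluation in $B$, but no reasoning modulo $E$. Let
$a$ be the maximal arity and $d$ the maximal number of variables in an
equation. Then $\#V=(\#B)^n+n\,\#B\,(1+\#\Sigma)$, and there are at most
\[
\#V+\#\Sigma\,(\#B)^{na}+n\,\#E\,(\#B)^d
\]
schemes. We choose the terms $c_b$ successively, each by applying one symbol
to earlier ones. Then each $c_b^{(i)}$ can be produced by an extra nullary
nonterminal with a single short rule. This gives the polynomial bound.

If $\#B=1$, take $c_b=c$. With calls of $M$, the translation
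\eqref{eq:transl} enlarges a term by a constant factor only. The schemes
(S1), (S2) and (S3) then have total sizes $O(n^2\|\Sigma\|)$,
$O(n\|\Sigma\|)$ and $O(n\|E\|)$. The start rule has size
$O(\sum_i\|t_i\|)$, the rule for $M$ has size $O(\|m\|)$, and the remaining
rules have total size $O(n\|\Sigma\|)$.
\end{proof}

The grammar supports exact filtering by properties that respect $F$. If
$R\subseteq\T_V$ is regular and closed under $=_F$, then $H_\tau$ meets $R$
iff $\Lang(\G)$ does, and this is decidable. An example of such an $R$ is
the set of terms that have a prescribed term function in a finite model
of~$F$.

\subsection{Setting up Witnesses}

\begin{lemma}[Common Witnesses]\label{lem:common}
From witnesses for each of $t_1,\dots,t_n$, we can compute a common witness.
\end{lemma}
\begin{proof}
Let $(B_1,m_1)$ and $(B_2,m_2)$ be common witnesses for two sets of terms.
Let $B$ be the subalgebra of $B_1\times B_2$ formed by the values of ground
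terms, and let
\[
m(x,y,z)=m_1\bigl(x,\,m_2(x,y,y),\,m_2(x,y,z)\bigr).
\]
Then $m(p,p,q)\eq m_1(p,p,q)\eq q$, which is (W1). Now let $|p|=|q|$ in $B$,
and put $r=m_2(p,q,q)$. We have $m(p,q,q)=m_1(p,r,r)$, and $|r|=|p|$ by (W1)
for $m_2$. For a term of the first set, (W2) for $m_1$ lets us replace
$m_1(p,r,r)$ by $p$ in any context. For a term of the second set, (W2) for
$m_2$ lets us replace the copies of $r$ by $p$ one at a time, and
$m_1(p,p,p)\eq p$. So $(B,m)$ is a witness for both sets. Induction on $n$
completes the proof.
\end{proof}

\begin{corollary}[Regular Classes; \cite{Bur05}]\label{cor:reg}
If all $[t_i]_E$ are regular, there is a common witness with $m=z$. For it,
$\Lang(\G)$ is regular and complete modulo $\emptyset$.
\end{corollary}
\begin{proof}
Call $p$ and $q$ equivalent if $C[p]\eq t_i\Leftrightarrow C[q]\eq t_i$ for
all $i$ and all ground contexts $C$. This congruence contains $\eq$. By the
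Myhill--Nerode theorem \cite[Sect.~1.5]{CDG99}, it has finite index and can
be computed from grammars for the classes. Let $B$ be the quotient. Then
$(B,z)$ is a witness, and $F$ is the trivial equation $z=z$. So
$\Lang(\G)=H_\tau$, and this is the regular language derived from
$N_{(|t_1|,\dots,|t_n|)}$.
\end{proof}

We claim no gain in running time in this special case.

\begin{corollary}[Mal'cev Theories]\label{cor:malcev}
Let $E$ have a Mal'cev term $m$. Then any ground terms $t_1,\dots,t_n$ have
a context-free set of $E$-generalizations that is complete modulo $E$. Given
$m$, its grammar is computed in polynomial time, and in linear time for
fixed $n$.
\end{corollary}
\begin{proof}
Apply Thm.~\ref{thm:main} with a one-element $B$, and note that $E$ entails
$F$.
\end{proof}

A Mal'cev term survives every extension of the theory. The corollary thus
covers groups, with $m=xy^{-1}z$, and likewise rings, modules, loops,
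exclusive-or and Boolean algebras, each with arbitrary further operations
and equations. It includes finitely presented groups with an undecidable
word problem.

\begin{example}\label{ex:arith}
Let $E$ be the theory in Fig.~\ref{fig:arith}. Each ground term is $E$-equal
to exactly one numeral $s^k(0)$. The class $[0]_E$ is not regular, because
$s^j(0)-s^k(0)$ belongs to it iff $j\le k$. However, $m=(x+z)-y$ satisfies
both Mal'cev identities on the natural numbers. Together with a one-element
$B$, it is a witness for every ground term. So Thm.~\ref{thm:main} gives a
grammar of linear size for any two terms. It is complete modulo the
cancellation law $(x+z)-x=z$, all of whose ground instances follow from $E$.
For this theory, \cite[Sect.~3.2]{Bur05} offers only incomplete
approximations, obtained by cutting off the grammar.
\end{example}

\section{Limits of the Grammar Approach}\label{sec:limits}

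\subsection{Stronger Conclusions}

Theorem~\ref{thm:main} differs from the regular case in two ways:
completeness holds modulo an equation, and the grammar is context-free. Both
are unavoidable.

For the first, take $t_1=t_2$. A ground term is its own only instance, so
the ground members of a set that is complete modulo $\emptyset$ form exactly
the class $[t_1]_E$. If that set is regular, so is the class. If it is
context-free, the class is decidable, which fails for groups with an
undecidable word problem. The second point is settled by the next theorem.

\begin{theorem}[Regular Grammars Do Not Suffice]\label{thm:notreg}
Let $\Sigma=\{a,b,s,\mu\}$ with arities $0,0,1,3$, and let
$E=\{\mu(x,x,z)=z,\ \mu(x,y,y)=x\}$. No regular set of $E$-generalizations
of $a$ and $b$ is complete modulo $E$.
\end{theorem}
\begin{proof}
Read from left to right, the equations form a terminating system whose only
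critical pair is trivial. So normal forms are unique. For $j,k\ge1$, let
\[
g_{j,k}(w)=\mu\bigl(w,\;s^j(\mu(a,w,b)),\;s^k(\mu(b,w,a))\bigr).
\]
For $e\in\{a,b\}$, we claim that
\begin{equation}\label{eq:g}
g_{j,k}(w)\sigma\eq e\quad\Leftrightarrow\quad w\sigma\eq e\text{ and }j=k.
\end{equation}
If $w\sigma\eq e$, then both inner $\mu$-terms reduce to the other constant.
This gives ``$\Leftarrow$''. For ``$\Rightarrow$'', normalize the three
arguments. A step at the root must follow, and it cannot return the third
argument, which begins with $s$. So the first argument is $e$ and the other
two are equal, which forces $j=k$.

We also need the following fact. If a term $r$ has the normal form $D[u]$,
then $r=C[r']$ for some $r'$ with normal form $u$ and some context $C$ with
$C[x]\eq D[x]$ for a new variable $x$. This is trivial if $D$ is empty.
Otherwise let $r=f(r_1,\dots,r_k)$, and use induction on $r$. If the normal
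form of $r$ is $f$ applied to the normal forms of the $r_i$, descend into
the argument that contains the hole. If not, then $f=\mu$, and either
$r_2\eq r_3$ and $r\eq r_1$, or $r_1\eq r_2$ and $r\eq r_3$. Descend into
the surviving argument, and observe that $\mu(x,r_2,r_3)\eq x$ or
$\mu(r_1,r_2,x)\eq x$, respectively.

Now suppose that a complete set $H$ has a regular grammar with $k$
nonterminals. By \eqref{eq:g}, $g_{k,k}(z)$ generalizes $a$ and $b$. Hence
some $r\in H$ is $E$-equal to $g_{k,k}(w)$ for some $w$ in normal form.
Since $r$ generalizes both $a$ and $b$, \eqref{eq:g} shows that
$w\notin\{a,b\}$. So $g_{k,k}(w)$ is itself in normal form. Applying the
fact $k+1$ times, we get $r=C_0[C_1[\dots C_k[r']\dots]]$ with
\[
C_0[x]\eq\mu(w,x,s^k(\mu(b,w,a))),\qquad
C_i[x]\eq s(x)\ \ (i\ge1),\qquad r'\eq\mu(a,w,b).
\]
In a derivation of $r$, two of the $k+1$ hole positions carry the same
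nonterminal. Repeating the part between them gives a member of $H$ that is
$E$-equal to $g_{j,k}(w)$ for some $j>k$. By \eqref{eq:g}, it does not
generalize $a$, a contradiction.
\end{proof}

\subsection{Weaker Hypotheses}

One would like to have Thm.~\ref{thm:main} for all theories, perhaps with a
still richer formalism. Undecidability is known for generalization under
\emph{prescribed} substitutions \cite[Sect.~3.3]{Bur05}. That does not
settle our question, since the prescribed problem is already undecidable for
groups: with empty substitutions, it is the word problem.

Call a set $H\subseteq\T_V$, with $V$ finite, \emph{filterable} if it is
decidable whether $H$ meets a given regular language. Context-free sets are
filterable. We show that even filterable complete sets may fail to exist.
The key is that, without a Mal'cev operation, the symbols of $E$ cannot
create new pairs in certain relations.

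\begin{lemma}[Combining Models]\label{lem:combine}
Let $E$ over $\Sigma$ have a finite model $D$ without a Mal'cev operation.
Let $E_\Gamma$ be a theory over a disjoint signature $\Gamma$ such that no
side of an equation is a variable. Let $P$ and $P'$ be models of $E_\Gamma$,
each with a distinguished element $\bot$. Let $R$ be a subalgebra of
$P\times P'$ that contains $\{\bot\}\times P'$ and $P\times\{\bot\}$. For
each finite $V$, there are maps $\val:\T_V\to P$ and
$\val':\T_\emptyset\to P'$, defined on terms over $\Sigma\cup\Gamma$, with
the following properties.
\begin{enumerate}
\item Both commute with the symbols of $\Gamma$, and both are constant on
classes modulo $E\cup E_\Gamma$.
\item $(\val(r),\val'(r\sigma))\in R$ for all $r\in\T_V$ and all ground
$\sigma$ with domain $V$.
\item If $P$ is finite, then each $\val^{-1}(p)$ is regular, and a grammar
for it is computable from $P$.
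\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(X)$ be the free algebra on $X$ in the variety generated by $D$. It
is a model of $E$. For finite $X$ it is finite and computable, being the
algebra of term functions $D^X\to D$. Since $\#D\ge2$, its generators are
distinct.

Let $A=\Phi(P\cup V)$. Define $\pi:A\to P$ as the identity on $P$ and as
$\bot$ elsewhere. Interpret $\gamma\in\Gamma$ in $A$ by
$\gamma(e_1,\dots,e_k)=\gamma^P(\pi e_1,\dots,\pi e_k)$. A non-variable
$\Gamma$-term has the same value in $A$ under an assignment $\alpha$ as it
has in $P$ under $\pi\circ\alpha$. So $A$ is a model of $E\cup E_\Gamma$.
Let $r^A$ be the value of $r$ when each variable denotes itself, and put
$\val(r)=\pi(r^A)$. Define $A'=\Phi(P')$, $\pi'$ and $\val'$ in the same
way. Then properties 1 and 3 hold.

For property 2, let $\hat R$ be the $\Sigma$-subalgebra of $A\times A'$
generated by $R$ and the pairs $(v,(v\sigma)^{A'})$ for $v\in V$. We claim
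that
\begin{equation}\label{eq:lift}
(e,e')\in\hat R\quad\Rightarrow\quad(\pi e,\pi'e')\in R .
\end{equation}
Suppose not. Then neither $\pi e$ nor $\pi'e'$ is $\bot$. So $e\in P$,
$e'\in P'$ and $(e,e')\notin R$. We define $\Sigma$-homomorphisms into
$\Phi(x,y)$ by their values on the generators:
\begin{itemize}
\item $\psi:A'\to\Phi(x,y)$ maps $e'$ to $x$ and the rest of $P'$ to $y$;
\item $\psi_0:A'\to\Phi(x,y)$ maps all of $P'$ to $y$;
\item $\varphi:A\to\Phi(x,y)$ maps $e$ to $x$, the rest of $P$ to $y$, and
each $v\in V$ to $\psi_0((v\sigma)^{A'})$.
\end{itemize}
Let $W$ be the subalgebra of $\Phi(x,y)^2$ generated by $(x,y)$, $(y,y)$ and
$(y,x)$. Since $(e,e')\notin R$, the map $\varphi\times\psi$ sends $R$ into
$W$. Next, $(\psi_0(d),\psi(d))\in W$ holds for all generators $d$ of $A'$,
and hence for all $d\in A'$. So $\varphi\times\psi$ also sends each pair
$(v,(v\sigma)^{A'})$ into $W$. It thus maps all of $\hat R$ into $W$, and we
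get $(x,x)=(\varphi e,\psi e')\in W$. This means that some term $m$
satisfies $m(x,y,y)=x$ and $m(y,y,x)=x$ in $\Phi(x,y)$, and therefore in
$D$. This contradiction proves \eqref{eq:lift}.

By \eqref{eq:lift}, applying a symbol of $\Gamma$ to pairs in $\hat R$ gives
a pair in $R$. So $\hat R$ is closed under $\Sigma\cup\Gamma$, and it
contains $(r^A,(r\sigma)^{A'})$. Property 2 now follows from
\eqref{eq:lift}.
\end{proof}

\begin{theorem}[Necessity of a Mal'cev Operation]\label{thm:converse}
Let $E$ have a finite model without a Mal'cev operation. Then there are an
extension $E'$ of $E$ and two ground terms such that no filterable set of
their $E'$-generalizations is complete modulo $E'$.
\end{theorem}
\begin{proof}
By \cite{Min67}, there is a deterministic two-counter machine, with initial
state $q_0$ and a final state $q_f$ that has no instruction, such that
\[
K=\{k\in\mathbb N\mid\text{the machine reaches }(q_f,0,0)\text{ from }
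(q_0,k,0)\}
\]
is undecidable. Let $\Gamma$ consist of new symbols: constants $0,a,b$, a
unary $s$, a binary $h$, and one binary symbol per state. The theory
$E_\Gamma$ contains $q(x,y)=q'(s(x),y)$ for each increment of the first
counter. It contains $q(s(x),y)=q'(x,y)$ and $q(0,y)=q''(0,y)$ for each
test-and-decrement of that counter. It contains the corresponding equations
for the second counter, and finally
\[
h(x,a)=q_0(x,0),\qquad h(x,b)=b .
\]
Let $E'=E\cup E_\Gamma$, $t_1=q_f(0,0)$ and $t_2=b$. If $k\in K$, then
$h(s^k(0),z)$ generalizes $t_1$ and $t_2$, via $z\mapsto a$ and
$z\mapsto b$.

Fix $k\in\mathbb N$. We define two $\Gamma$-algebras. In both, the constants
denote themselves, and all values not mentioned are $\bot$.
\begin{itemize}
\item $P=\{0,\dots,k\}\cup\{a,b,\star,\bot\}$. Here $s(j)=j+1$ for $j<k$,
$h(p,b)=b$ for all $p$, and $h(k,\bot)=\star$.
\item $P'=\mathbb N\cup\{a,b,\top,\bot\}$. Here $s(j)=j+1$ for
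$j\in\mathbb N$, and $q(i,j)=\top$ if $i,j\in\mathbb N$ and the machine
reaches $(q_f,0,0)$ from $(q,i,j)$. Moreover $h(p,a)=q_0(p,0)$ and
$h(p,b)=b$ for all $p$.
\end{itemize}
Both are models of $E_\Gamma$. For $P$ this holds because all states denote
the constant function $\bot$, and for $P'$ because the machine is
deterministic. Let $R\subseteq P\times P'$ consist of all pairs with a
component $\bot$, the pairs $(j,j)$ for $j\le k$, the pairs $(a,a)$, $(b,b)$
and $(\star,b)$, and, only if $k\in K$, the pair $(\star,\top)$.

To see that $R$ is a subalgebra, note that it contains the constants, and
that we need only check applications whose result in $P$ is not $\bot$.
\begin{itemize}
\item For $s(j)=j+1$, the argument in $P'$ is $j$ or $\bot$. The result in
$P'$ is $j+1$ or $\bot$.
\item For $h(p,b)=b$, the second argument in $P'$ is $b$ or $\bot$, and so
is the result.
\item For $h(k,\bot)=\star$, the first argument in $P'$ is $k$ or $\bot$.
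The result is $b$, $\bot$ or $\top$, and it can be $\top$ only if $k\in K$.
\end{itemize}

Let $H\subseteq\T_V$, with $V$ finite, be a set of $E'$-generalizations of
$t_1,t_2$ that is complete modulo $E'$. Take $\val$ and $\val'$ from
Lem.~\ref{lem:combine}, and let $L_k=\val^{-1}(\star)$. A grammar for $L_k$
is computable from $k$, since $P$ is. We show that $H\cap L_k\ne\emptyset$
iff $k\in K$, so that $H$ is not filterable.

Let $r\in H\cap L_k$, with $r\sigma_1=_{E'}t_1$. Then
$(\star,\top)=(\val(r),\val'(r\sigma_1))\in R$, so $k\in K$.

Conversely, let $k\in K$. By completeness, some $r\in H$ is $E'$-equal to
$h(s^k(0),w)$ for some $w$. Replacing variables outside $V$ by $0$, we may
assume $w\in\T_V$. Choose ground $\sigma_i$ with $r\sigma_i=_{E'}t_i$. In
$P'$ we get $h(k,\val'(w\sigma_1))=\top$ and $h(k,\val'(w\sigma_2))=b$.
Hence $\val'(w\sigma_1)=a$ and $\val'(w\sigma_2)=b$. So both $(\val(w),a)$
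and $(\val(w),b)$ lie in $R$, which forces $\val(w)=\bot$. Therefore
$\val(r)=h(k,\bot)=\star$, that is, $r\in L_k$.
\end{proof}

For $E=\emptyset$, this refutes the unconditional version of
Thm.~\ref{thm:main}. The theorem also applies to associativity and
commutativity, to lattices and to semirings. Each of them has a monotone
model on $\{0,1\}$, and no Mal'cev operation on $\{0,1\}$ is monotone. It
even applies to the weak subtraction laws $x-x=0$ and $x-0=x$. Truncated
subtraction on $\{0,1\}$ satisfies them and preserves
$\{(1,0),(0,0),(0,1)\}$, which no Mal'cev operation does.

\begin{corollary}[Characterization]\label{cor:iff}
Assume that the free model of $E$ on two generators is finite, or that each
side of each equation of $E$ is a variable or a symbol applied to variables.
Then the following are equivalent.
\begin{enumerate}
\item $E$ has a Mal'cev term.
\item In each extension $E'$, any two ground terms have a context-free set
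of generalizations that is complete modulo $E'$.
\item In each extension $E'$, any two ground terms have a filterable set of
generalizations that is complete modulo $E'$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Cor.~\ref{cor:malcev}, 1 implies 2, and 2 implies 3. Assume that $E$ has
no Mal'cev term. By Thm.~\ref{thm:converse}, it suffices to find a finite
model without a Mal'cev operation. Let $A$ be the free model of $E$ on
$x,y$. It has no Mal'cev operation, since the Mal'cev identities involve
only two variables. In particular, $x\ne y$ in $A$. If $A$ is finite, we are
done.

In the other case, we use a retraction, as in \cite{BOP18}. Let
$\pi:A\to\{x,y\}$ map $x$ to $x$ and everything else to $y$. Define an
algebra $D$ on $\{x,y\}$ by $f^D(\vec d\,)=\pi(f^A(\vec d\,))$. The
equations of $E$ have no nested symbols, so $D$ satisfies them. Each $f^D$
preserves the relation $\{(x,y),(y,y),(y,x)\}$. Otherwise $f^A$ would map
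some of these pairs to $(x,x)$, and identifying arguments of $f$ would give
a Mal'cev term of $E$. A Mal'cev operation does not preserve this relation,
so $D$ has none.
\end{proof}

Some assumption on $E$ is needed in Cor.~\ref{cor:iff}, because a theory may
be strong enough to verify computations.

\begin{theorem}[An Exceptional Theory]\label{thm:exception}
There is a theory $E_0$ without a Mal'cev term that satisfies statement~2 of
Cor.~\ref{cor:iff}.
\end{theorem}
\begin{proof}
Call the ground terms over $\fn{nil}$ and $\fn{cons}$ \emph{data}. We use
two standard facts: every total computable function on data is definable by
a finite orthogonal constructor rewrite system, and orthogonal systems are
confluent \cite{Ter03}. Take such a system for a function
$\fn{chk}(e,d,d')$ that returns $\fn{nil}$ if the program $e$ accepts $d$
within $\|d'\|$ steps, and $\fn{cons}(\fn{nil},\fn{nil})$ otherwise. We
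obtain $E_0$, which is again orthogonal, by adding
\[
\fn{if}(\fn{nil},x,y)=x,\quad \fn{if}(\fn{cons}(z,z'),x,y)=y,\quad
\fn{fst}(\langle x,y\rangle)=x,\quad \fn{snd}(\langle x,y\rangle)=y .
\]
Suppose that $m$ is a Mal'cev term. By confluence, $m(x,y,y)$ rewrites to
$x$. Since the rules are left-linear, the same steps rewrite $m(x,y,z)$ to
$x$. Likewise, $m(x,y,z)$ rewrites to $z$. This contradicts confluence.

Now let $E'$ extend $E_0$, and let $t_1,t_2$ be ground. Put
$\tau_1=\{z\mapsto\fn{nil}\}$ and
$\tau_2=\{z\mapsto\fn{cons}(\fn{nil},\fn{nil})\}$. Let $H$ be the set of all
$u\in\T_{\{z\}}$ with $u\tau_i=_{E'}t_i$ for $i=1,2$. It is complete, as the
substitution $x\mapsto\fn{if}(z,x\sigma_1,x\sigma_2)$ shows, and it is
recursively enumerable. Assign distinct data $\hat f$ to $z$ and to the
function symbols. Code $f(u_1,\dots,u_k)$ as the $\fn{cons}$-list
$[\hat f,\text{code of }u_1,\dots,\text{code of }u_k]$. Let the program $e$
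accept exactly the codes of members of $H$. Consider the following grammar,
in which $f$ ranges over $z$ and the function symbols.
\[
\begin{array}{r@{\;}ll}
Y&::=\langle[\hat f,\fn{fst}(\eta_1),\dots,\fn{fst}(\eta_k)],\,
 f(\fn{snd}(\eta_1),\dots,\fn{snd}(\eta_k))\rangle
 &\text{where }\eta_j\leftarrow Y\\
N&::=\fn{nil}\mid\fn{cons}(N,N)\\
S&::=\fn{if}\bigl(\fn{chk}(e,\fn{fst}(\eta),N),\,\fn{snd}(\eta),\,
 \fn{if}(z,t_1,t_2)\bigr)&\text{where }\eta\leftarrow Y
\end{array}
\]
Modulo $E_0$, the nonterminal $Y$ derives exactly the pairs
$\langle\text{code of }u,u\rangle$ with $u\in\T_{\{z\}}$. Since
$\fn{if}(z,t_1,t_2)\in H$, the start symbol derives, modulo $E_0$, exactly
the members of $H$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We extended $E$-generalization by grammars from regular to Mal'cev-regular
congruence classes. This shows that a formalism richer than regular grammars
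can be used, and it brings subtraction and all finite Mal'cev theories
within reach of the method. No such extension to all theories is possible.
For locally finite theories and for theories without nested symbols, a
Mal'cev term is exactly the condition under which the method survives the
addition of arbitrary symbols and equations.

Several things are not achieved. Our complete sets are not minimal. They
contain the members of $H_\tau$ only up to cancellation, so the shortest
term of the grammar need not be a shortest generalization. Indeed, none of
our results decides membership in $H_\tau$, which contains the word problem.
We also do not characterize the individual theories that have context-free
complete sets. Finally, among the theories that have no Mal'cev term
although all their finite models have a Mal'cev operation,
Thm.~\ref{thm:exception} exhibits one that behaves well in every extension.
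We do not know which others do.

\end{document}
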